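\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fn}{\mathring{f}}
\newcommand{\supp}{\mathrm{supp}\,}

\begin{document}

\title{Strong Lagrangian solutions of the (relativistic) Vlasov-Poisson system without symmetry: Global regularity of patches, formation of corners, and unbounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three dimensional Vlasov-Poisson system for data which jump across $C^{1,\alpha}$ hypersurfaces of phase space. Without any assumption of symmetry, smallness, or transversality we prove that the field and the characteristic flow stay Lipschitz continuous, for all time in the non-relativistic case and as long as the momenta are bounded in the relativistic one. The flow is differentiable outside a set of Hausdorff dimension at most two. This is optimal: in contrast to the boundary of a vortex patch, a smooth jump surface can develop corners along a two dimensional set in finite time. We also prove local existence and uniqueness for non-symmetric perturbations of all the unbounded polytropes.
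\end{abstract}

\section{Introduction}
The Vlasov-Poisson system
\begin{align}\label{vlasov}
\partial_t f+\hat v\cdot\partial_x f-\partial_x U\cdot\partial_v f=0,
\end{align}
\begin{align}\label{poisson}
\Delta U=4\pi\rho,\quad \lim_{|x|\to\infty}U(t,x)=0,\quad \rho(t,x)=\int_{\R^3} f(t,x,v)\,dv
\end{align}
governs the phase space density $f\geq 0$ of the stars in a galaxy. Here $x,v\in\R^3$, and $\hat v=v$ in the non-relativistic case, while $\hat v=v/\sqrt{1+|v|^2}$ in the relativistic one. Some of its best known steady states are rough. If $E$ denotes the particle energy, the polytrope
\begin{align}\label{poly}
f=(E_0-E)_+^k
\end{align}
is unbounded for $-1<k<0$. For $k=0$ it is the indicator function of a domain in phase space, a so-called patch or waterbag. An exterior force turns a steady state $f$ into $f\circ\Psi$ with a measure preserving map $\Psi$. Such dynamically accessible data keep the singularities of the steady state, but not its symmetry.

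With these data in mind, K\"orner and Rein \cite{KR} introduced strong Lagrangian solutions, whose field is Lipschitz continuous, and constructed them for bounded, spherically symmetric data. They asked how far the symmetry assumption can be relaxed, and whether perturbations of \eqref{poly} with $-1<k<0$ can be admitted. The symmetry cannot simply be dropped, since the field of a homogeneous cube is not Lipschitz. We prove three results.
\begin{itemize}
\item Data with jumps across $C^{1,\alpha}$ hypersurfaces launch strong Lagrangian solutions, which are global in the non-relativistic case. At each time the flow is differentiable outside a set of dimension at most two.
\item The flow and the jump surfaces can cease to be $C^1$ in finite time, and the dimension two is attained.
\item For every $-1<k<0$, small $C^{2,\alpha}$ deformations of \eqref{poly} launch strong Lagrangian solutions. This last result is only local in time.
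\end{itemize}

For smooth data the local theory is due to Batt \cite{B}, see \cite{GS} for the relativistic case, and global existence in the non-relativistic case is due to Pfaffelmoser \cite{Pf}, Schaeffer \cite{Sch}, and Lions and Perthame \cite{LP}. In that case \cite{LP} and the uniqueness theorem of Loeper \cite{Lo} also yield a unique global solution for all bounded, compactly supported data. Its field is log-Lipschitz, so its flow is defined pointwise. But this makes the flow only H\"older continuous, and does not even keep the area of the boundary of a patch finite. Local results in other classes of low regularity were recently obtained in \cite{Ng,T}, and for the failure of uniqueness of weak solutions we refer to \cite{NU}. One dimensional patches were studied in \cite{Dz}.

Our first result is the counterpart of the theorem of Chemin \cite{Ch} and of Bertozzi and Constantin \cite{BC} on vortex patches. Their proofs propagate the $C^{1,\alpha}$ regularity of the boundary. Here several sheets of the boundary can lie above the same point $x$, the field of one sheet need not be regular along another, and by our second result $C^{1,\alpha}$ regularity of the jump surfaces is really lost. We show instead that it is lost on a set which is too small to affect the field. At scale $\ell$, an averaging lemma confines the oscillation of $\partial_x^2U$ to a subset of space-time of measure about $\ell^2$. A short piece of a characteristic is determined by two of its spatial positions, and hence the characteristics which linger in this set fill a phase space volume of only about $\ell^4$. They meet each fiber $\{x\}\times\R^3$ in a set of measure about $\ell$. Everywhere else the jump surfaces are almost flat at scale $\ell$.

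The averaging lemma uses the commutator method of Jabin, Lin, and Tadmor \cite{JLT} and the regularization of DiPerna and Lions \cite{DL2}. It gains half a derivative; the gain of one quarter in \cite{DL1} would just fail. The two-point argument goes back to Drury's estimate for the X-ray transform \cite{Dr}, and the cancellation of even kernels on half spaces is used as in \cite{BC}.

The precise statements are in Section~\ref{results}, and Section~\ref{proofs} contains their proofs.

\section{Main results}\label{results}
We write $z=(x,v)$, $B_R$ is the ball of radius $R$ about the origin, and $0<\alpha<1$. The following notion is that of \cite{KR}.

\begin{definition}
A measurable function $f\colon[0,T[\times\R^6\to[0,\infty[$ is a {\em strong Lagrangian solution} if it has the following two properties.
\begin{itemize}
\item[(i)] The density $\rho$ and the field $F(t,x)=\int\frac{x-y}{|x-y|^3}\rho(t,y)\,dy$ are defined everywhere, $F$ is continuous, and $F(t)$ is Lipschitz with a constant which is locally bounded in $t$.
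\item[(ii)] $f$ is constant along all the solutions $Z(s,t,z)=(X,V)(s,t,z)$ of
\[
\dot x=\hat v,\quad \dot v=-F(s,x),\quad Z(t,t,z)=z.
\]
\end{itemize}
\end{definition}

\begin{definition}
A function $\fn$ on $\R^6$ is {\em admissible} if
\begin{align}\label{adm}
\fn=\sum_{j=1}^J g_j\,\phi_j(h_j),
\end{align}
where $g_j\geq0$ is Lipschitz and compactly supported, $\phi_j\colon\R\to[0,\infty[$ has bounded variation, $h_j\in C^{1,\alpha}_{\mathrm{loc}}(\R^6)$, and $\nabla h_j\neq0$ on $\supp g_j$.
\end{definition}

The indicator function of any bounded $C^{1,\alpha}$ domain is admissible. So is any compactly supported, spherically symmetric steady state $\phi(E)\,\psi(|x\times v|)$, where $\psi\geq0$ is Lipschitz and $\phi\geq0$ has bounded variation and is Lipschitz near $\min E$. The class is invariant under $C^{1,\alpha}$ diffeomorphisms of phase space. By energy and Casimir functionals we mean the usual ones, cf.~\cite{KR}.

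\begin{theorem}\label{main}
Every admissible $\fn$ launches a unique strong Lagrangian solution of the (relativistic) Vlasov-Poisson system on a maximal interval $[0,T[$. In the non-relativistic case $T=\infty$. In the relativistic case $T=\infty$ unless $|v|$ is unbounded on the support of $f$. The solution conserves the energy and all Casimir functionals. For every $t<T$ the bi-Lipschitz map $Z(0,t,\cdot)$ is differentiable outside a set of Hausdorff dimension at most $2$.
\end{theorem}

In particular, the five dimensional boundary of a $C^{1,\alpha}$ patch remains a bi-Lipschitz image of the initial one. It has finite area, and it has a tangent plane outside a set of dimension at most $2$. The next theorem shows that for admissible data no more is true.

\begin{theorem}\label{corner}
There is a function $\fn$ which is admissible for every $\alpha<1$ and jumps across the hyperplane $\Sigma=\{v_2=0\}$ near the origin, such that the non-relativistic solution has the following properties.
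\begin{itemize}
\item[(a)] For $t\leq1/2$ the map $Z(t,0,\cdot)$ is $C^{1,\alpha}$ for every $\alpha<1$.
\item[(b)] The surface $Z(3,0,\Sigma)$ contains a two dimensional disc at no point of which it has a tangent plane. The map $Z(0,3,\cdot)$ is differentiable at no point of this disc.
\end{itemize}
\end{theorem}

In our last result $h_+^k$ is understood to vanish where $h\leq0$.

\begin{theorem}\label{unb}
Let $-1<k<0$, $0\leq g\in C^{1,\alpha}_{\mathrm{loc}}(\R^6)$, and $h\in C^{2,\alpha}_{\mathrm{loc}}(\R^6)$. Assume that $\nabla h\neq0$ where $h=0$, and that $D:=\{h\geq0\}$ lies in an open ball on whose closure $\partial_v^2h$ is negative definite. Then $\fn=g\,h_+^k$ launches a unique strong Lagrangian solution of the (relativistic) Vlasov-Poisson system on some interval $[0,T[$. It conserves the energy and those Casimir functionals which are finite initially.
\end{theorem}

For a compactly supported polytrope \eqref{poly} the density is H\"older continuous, so $U\in C^{2,\alpha}$, and $h=E_0-E$ satisfies these assumptions. Hence so does $h\circ\Psi$ for every $C^{2,\alpha}$ diffeomorphism $\Psi$ which is close to the identity in $C^2$.

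\section{Proofs}\label{proofs}
\subsection{Classical solutions, compactness, and uniqueness}
Besides Schauder estimates \cite{GT} we use the following known facts.
\begin{itemize}
\item[(F1)] $\|F\|_\infty\leq C\|\rho\|_1^{1/3}\|\rho\|_\infty^{2/3}$, and the flow of a continuous field which is Lipschitz in $x$ preserves Lebesgue measure, cf.~\cite{KR}.
\item[(F2)] Data $0\leq\fn\in C^1_c(\R^6)$ launch a classical solution, which persists as long as $P(t):=\sup\{|v|\mid z\in\supp f(s),\ s\leq t\}$ is bounded \cite{B,GS}. By (F1), $P(t)\leq P(0)+C\int_0^tP(s)^2ds$, where $C$ depends only on $\|\fn\|_1$ and $\|\fn\|_\infty$.
\item[(F3)] In the non-relativistic case $P(t)$ is bounded in terms of $t$, $\|\fn\|_\infty$, and the radius of $\supp\fn$ \cite{Pf,Sch,Rein07}.
\item[(F4)] For bounded, compactly supported densities of equal mass,
\[
\|F-\tilde F\|_2\leq C\max\{\|\rho\|_\infty,\|\tilde\rho\|_\infty\}^{1/2}\,W_2(\rho,\tilde\rho),
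\]
where $W_2$ is the Wasserstein distance \cite{Lo}.
\end{itemize}

\begin{lemma}\label{comp}
Let $\fn\geq0$ be Borel measurable, integrable, and compactly supported.
\begin{itemize}
\item[(a)] There is at most one strong Lagrangian solution with data $\fn$.
\item[(b)] Let $f_n$ be classical solutions on $[0,T]$ which are supported in a fixed ball, with $f_n(0)\to\fn$ in $L^1$ and $\|\partial_xF_n\|_\infty\leq C$. Then along a subsequence $F_n\to F$ and $Z_n\to Z$ uniformly, and $F$ is the field of $f(t):=\fn\circ Z(0,t,\cdot)$. The function $f$ conserves the energy and the Casimir functionals, and it is a strong Lagrangian solution if its density is finite everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
Since $4\pi\rho=\mathrm{div}\,F$, all the densities are essentially bounded. For two solutions let $d(t):=\int|Z-\tilde Z|^2(t,0,z)\,\fn(z)\,dz$. Then $W_2(\rho,\tilde\rho)^2\leq d$, and by (F4),
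\[
\dot d\leq Cd+C\sqrt d\,\|F-\tilde F\|_2\leq Cd.
\]
Hence $d=0$, the fields and flows coincide, and (a) follows.

As to (b), for $\psi\in C^1_c(\R^6)$ we have
\begin{align}\label{l1}
\|f_n(t)-\psi\circ Z_n(0,t,\cdot)\|_1=\|f_n(0)-\psi\|_1 .
\end{align}
Taking $\psi$ close to $\fn$ we see that the maps $t\mapsto f_n(t)\in L^1$ are equicontinuous. By (F1) the fields are equicontinuous, and they decay uniformly at infinity. So a subsequence converges uniformly, and by Gronwall's lemma so do the flows. Now \eqref{l1} gives $f_n(t)\to f(t)$ in $L^1$. Since the supports and densities are uniformly bounded, the fields and energies converge to those of $f$. The Casimir functionals are conserved because $Z$ preserves measure.
\end{proof}

The core of Theorem~\ref{main} is the following a priori bound.

\begin{proposition}\label{apriori}
Let $f$ be a classical solution on $[0,T]$ with data \eqref{adm}, where $g_j,\phi_j\in C^1$, and let $Z(s,0,\supp g_j)\subset B_R$ for all $s$ and $j$. Then $\|\partial_xF(t)\|_\infty\leq C$ on $[0,T]$. The constant depends only on $T$, $R$, the functions $h_j$, upper bounds on $\|g_j\|_{W^{1,\infty}}$ and $\|\phi_j\|_\infty+\|\phi_j'\|_1$, and a lower bound on $|\nabla h_j|$ on $\supp g_j$.
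\end{proposition}

We prove it in the next three subsections. We may assume that $h_j$ has compact support. Fix $t\in[0,T]$ and put
\[
L(t):=\sup_{s\leq t}\|\partial_xF(s)\|_\infty,\qquad
\Lambda:=(2+L(t))\exp\Big(\int_0^t(1+L(s))\,ds\Big).
\]
Constants $C,c>0$ may depend on the quantities listed in the proposition and on a parameter $\epsilon\in\,]0,1/12]$, but not on $\Lambda$. We write $a\lesssim b$ if $a\leq C\Lambda^Nb$ with an exponent $N$ which depends only on $\alpha$ and $\epsilon$.

Clearly $f,\rho,|F|\leq C$, and for $s,s'\leq t$ the map $Z(s,s',\cdot)$ has Lipschitz constant at most $\Lambda$. We can cover $\supp g_j$ by finitely many cubes on each of which some partial derivative of $h_j$ is bounded away from zero. This shows that $\|\nabla\fn\|_1\leq C$, and hence
\begin{align}\label{bv}
\|\nabla f(s)\|_1\lesssim1,\quad s\leq t.
\end{align}

\subsection{Velocity averaging}
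\begin{lemma}\label{aver}
For all $y\in\R^3$,
\[
\int_0^t\|\partial_xF(s,\cdot+y)-\partial_xF(s)\|_2^2\,ds\lesssim|y|^{2-\epsilon}.
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem it suffices to prove this for $\rho$ in place of $\partial_xF$. In this proof we use $u=\hat v$ as the velocity variable, write $z=(x,u)$, and extend $f$ by zero. There are a matrix valued function $A\in C^\infty_c(\R^3)$ and a function $\theta\in C_c^\infty(\R^3)$, depending only on $R$, such that
\[
\partial_sf+b\cdot\nabla f=0,\quad b:=(u,A(u)F(s,x)),\quad \rho=\int f\,\theta(u)\,du .
\]
The bound \eqref{bv} persists, and $\|\nabla b\|_\infty\lesssim1$.

Fix a radial function $0\leq\eta\in C_c^\infty(\R^3)$ with support in $B_{1/2}$ and integral $1$. A subscript $\ell\in\,]0,1]$ on a kernel denotes the $L^1$ preserving dilation to scale $\ell$. Let $\kappa(x,u):=\partial_i\eta(x)\,\eta(u)$ and $w:=\kappa_\ell*f$. Then
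\[
\partial_sw+b\cdot\nabla w=e,\qquad
e(z):=\int\kappa_\ell(z-z')\,(b(z)-b(z'))\cdot\nabla f(z')\,dz'.
\]
Since $\kappa$ and $\nabla\kappa$ have mean zero, \eqref{bv} shows that $w$, $\ell\nabla w$, and $e$ have $L^1$ norms $\lesssim\ell$. Their $L^\infty$ norms are $\lesssim1$; for $e$ this follows by an integration by parts. Thus
\begin{align}\label{wl2}
\|w\|_2+\ell\,\|\nabla w\|_2+\|e\|_2\lesssim\ell^{1/2}.
\end{align}

Let $(p,\xi)$ be the Fourier variables dual to $(x,u)$, and $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$. The symmetric operator
\[
\mathcal A:=-\sum_j\partial_{x_j}S_j,\qquad S_j:=\partial_{u_j}(1-\Delta_u)^{-1/2},
\]
has the symbol $a=p\cdot\xi/\langle\xi\rangle$, and $p\cdot\partial_\xi a\geq|p|^2\langle\xi\rangle^{-3}$. The operator $u\cdot\partial_x$ transforms into $-p\cdot\partial_\xi$. Writing $\mathcal D:=(AF)\cdot\partial_u$ we therefore obtain
\begin{align}\label{comm}
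\frac{d}{ds}\langle\mathcal Aw,w\rangle+\|(1-\Delta_u)^{-3/4}\partial_xw\|_2^2
\leq2\langle\mathcal Aw,e\rangle-2\langle\mathcal Aw,\mathcal Dw\rangle .
\end{align}
Moreover,
\[
2\langle\mathcal Aw,\mathcal Dw\rangle=\langle[\mathcal A,\mathcal D]w,w\rangle-\langle\mathrm{div}_u(AF)\,\mathcal Aw,w\rangle .
\]
Here $\mathcal D=\sum_lF_l(s,x)\,\mathcal D_l$ with smooth, compactly supported vector fields $\mathcal D_l$ in the variable $u$, and
\[
[\partial_{x_j}S_j,F_l\mathcal D_l]=(\partial_{x_j}F_l)\,S_j\mathcal D_l+F_l\,[S_j,\mathcal D_l]\,\partial_{x_j}.
\]
Both $S_j$ and $[S_j,\mathcal D_l]$ are pseudodifferential operators of order zero in $u$, hence bounded on $L^2$. By \eqref{wl2}, the right hand side of \eqref{comm} and $|\langle\mathcal Aw,w\rangle|$ are $\lesssim(\|w\|_2+\|e\|_2)\|\nabla w\|_2\lesssim1$. We integrate \eqref{comm} in time and use $\theta\in H^{3/2}$ to find that
\[
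\int_0^t\Big\|\partial_x\int w\,\theta\,du\Big\|_2^2ds\lesssim1 .
\]
Since $|\eta_\ell*\theta-\theta|\leq C\ell$, the function under the norm differs from $\ell\,\partial_x\partial_{x_i}(\eta_\ell*\rho)$ by a term which is bounded in $L^2$. The Fourier transform of $\eta$ does not vanish for $|p|\leq2$, and $i$ was arbitrary. With $\mathcal F$ denoting the Fourier transform it follows that
\[
\int_0^t\int_{1\leq\ell|p|\leq2}|\mathcal F\rho(s,p)|^2\,dp\,ds\lesssim\ell^2 .
\]
Summation over dyadic $\ell$ bounds $\rho$ in $L^2([0,t];H^{1-\epsilon/2})$, which implies the claim.
\end{proof}

\subsection{The characteristic flow}
We first show that few characteristics spend much time in a small set.

\begin{lemma}\label{xray}
For a Borel set $A\subset[0,t]\times\R^3$ let $\tau(z)$ be the measure of $\{s\mid(s,X(s,t,z))\in A\}$. Then
\[
\int_{B_{R+2}}\tau(z)^5\,dz\lesssim|A|^2 .
\]
\end{lemma}

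\begin{proof}
The characteristics in question satisfy $|V|\leq R'$ with some $R'\leq C$. After splitting $[0,t]$ into $\lesssim1$ pieces we may assume that $A\subset I\times\R^3$, where $I$ is an interval of length at most $c\Lambda^{-1/2}$. For $s<s'$ in $I$ and $|v|\leq R'$,
\[
\partial_vX(s',s,x,v)=\int_s^{s'}(\partial_v\hat v)(V)\,\partial_vV(\sigma,s,x,v)\,d\sigma,
\qquad|\partial_vV-\mathrm{id}|\leq C\Lambda|I|^2 .
\]
The matrix $\partial_v\hat v$ is uniformly positive definite on bounded sets. If $c$ is small, then $\xi\cdot\partial_vX\,\xi\geq C^{-1}(s'-s)|\xi|^2$ for all $\xi$. Hence $v\mapsto X(s',s,x,v)$ is one-to-one for $|v|\leq R'$, with Jacobian at least $C^{-1}(s'-s)^3$. Let $A_s$ denote the section of $A$ at time $s$. Since the flow preserves measure,
\[
\big|\{z\in B_{R+2}\mid X(s,t,z)\in A_s,\ X(s',t,z)\in A_{s'}\}\big|\leq C\,\frac{|A_s|\,|A_{s'}|}{|s-s'|^3}.
\]
We multiply by $|s-s'|^3$ and integrate in $s$ and $s'$. The claim follows, because $\int_S\int_S|s-s'|^3ds\,ds'\geq|S|^5/128$ for every measurable set $S\subset\R$.
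\end{proof}

Let $\Phi:=Z(0,t,\cdot)$. This map is almost affine on most small balls.

\begin{lemma}\label{flat}
For $0<\ell\leq1$ there is a union $S_\ell$ of $\lesssim\ell^{-2-11\epsilon}$ balls of radius $2\ell$ with the following property. For every $z\in B_{R+1}\setminus S_\ell$ there is a matrix $M$ with $|M|\leq\Lambda$ and
\begin{align}\label{affine}
|\Phi(z+z')-\Phi(z)-Mz'|\lesssim\ell^{1+\epsilon/7},\quad|z'|\leq\ell .
\end{align}
\end{lemma}

\begin{proof}
Define
\[
\omega(s,x):=\ell^{-6}\iint_{|y|,|y'|\leq2\Lambda\ell}|\partial_xF(s,x+y)-\partial_xF(s,x+y')|\,dy\,dy'.
\]
Then $\omega\lesssim1$, and $\int_0^t\int\omega^2dx\,ds\lesssim\ell^{2-\epsilon}$ by Lemma~\ref{aver}. So the set $A:=\{\omega>\ell^\epsilon\}$ has measure $\lesssim\ell^{2-3\epsilon}$. By Lemma~\ref{xray},
\[
\mathcal N:=\{\bar z\in B_{R+2}\mid\tau(\bar z)>\ell^\epsilon\}\quad\mbox{satisfies}\quad|\mathcal N|\lesssim\ell^{4-11\epsilon}.
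\]
Choose a maximal family of disjoint open balls of radius $\ell$ contained in $\mathcal N$, and let $S_\ell$ be the union of the concentric balls of radius $2\ell$. Their number is as claimed.

Let $z\in B_{R+1}\setminus S_\ell$, and let $B$ be the ball of radius $\ell$ about $z$. By maximality, $B$ contains a point $\bar z\notin\mathcal N$. For $z_1,z_2\in B$ the variational equation gives
\[
|D\Phi(z_1)-D\Phi(z_2)|\lesssim\ell+\int_0^t|\partial_xF(s,X(s,t,z_1))-\partial_xF(s,X(s,t,z_2))|\,ds .
\]
The measure preserving map $Z(s,t,\cdot)$ takes $B$ into the ball of radius $2\Lambda\ell$ about $Z(s,t,\bar z)$. In particular, the image under $X(s,t,\cdot)$ of the normalized measure on $B$ has a density $\lesssim\ell^{-3}$. If $M$ is the mean of $D\Phi$ on $B$, averaging over $z_1$ and $z_2$ yields
\[
\frac1{|B|}\int_B|D\Phi-M|\lesssim\ell+\int_0^t\omega(s,X(s,t,\bar z))\,ds\lesssim\ell^\epsilon+\tau(\bar z)\lesssim\ell^\epsilon .
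\]
Since $|D\Phi|\leq\Lambda$, the same bound holds for the mean of $|D\Phi-M|^7$. Morrey's inequality in $\R^6$ now gives \eqref{affine}.
\end{proof}

\subsection{The Lipschitz bound on the field}
We complete the proof of Proposition~\ref{apriori}, taking $\epsilon=1/12$. Choose a radial function $\zeta\in C^\infty_c(\R^3)$, supported in $B_{1/2}$ and normalized such that $\int_0^\infty\ell\,\zeta_\ell(x)\,d\ell=-1/|x|$. With $K:=\partial_x^2\zeta$,
\begin{align}\label{repr}
\partial_xF=\int_0^\infty K_\ell*\rho\,\frac{d\ell}{\ell},\qquad|K_\ell*\rho|\leq C\min\{1,\ell^{-3}\}.
\end{align}
We claim that for $\ell_0:=c\Lambda^{-N'}$, with $c$ small and $N'$ large,
\begin{align}\label{claim}
\int_0^{\ell_0}|K_\ell*\rho(t,x)|\,\frac{d\ell}{\ell}\leq C\log\Lambda .
\end{align}

Since $\phi_j=\phi_j(-\infty)+\int\mathbf 1_{]\lambda,\infty[}\,\phi_j'(\lambda)\,d\lambda$ and $h_j$ is bounded, it suffices to prove \eqref{claim}, uniformly in $\lambda$, for the density of the function
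\[
G\,\mathbf 1_{\{H>0\}},\qquad G:=g_j\circ\Phi,\quad H:=h_j\circ\Phi-\lambda .
\]
The kernel $\mathcal K(x,v):=K(x)\,\eta(v)$ is even, has mean zero, and is supported in the unit ball. For the density in question,
\[
K_\ell*\rho(x)=\int J_\ell(x,v)\,dv,\qquad J_\ell:=\mathcal K_\ell*\big(G\,\mathbf 1_{\{H>0\}}\big).
\]
We have $|J_\ell|\leq C$, and $J_\ell$ vanishes outside $B_{R+1}$. The points $v$ with $(x,v)\in S_\ell$ form a set of measure $\lesssim\ell^{1-11\epsilon}=\ell^{1/12}$.

Let $z\in B_{R+1}\setminus S_\ell$ and $\ell\leq\ell_0$. Replacing $G$ by the constant $G(z)$ changes $J_\ell(z)$ by $\lesssim\ell$, so we may assume that $G(z)\neq0$. Then $|\nabla h_j(\Phi(z))|\geq c$. By \eqref{affine} and the choice of $\ell_0$ we have $|M^{-1}|\leq2\Lambda$. With $\nu:=M^T\nabla h_j(\Phi(z))$ and $\sigma:=\min\{\alpha,\epsilon/7\}$ it follows that
\[
|H(z+z')-H(z)-\nu\cdot z'|\lesssim\ell^{1+\sigma}\ \mbox{for}\ |z'|\leq\ell,\qquad
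\frac1{C_1\Lambda}\leq|\nu|\leq C_1\Lambda .
\]
At the cost of an error $\lesssim\ell^\sigma$ in $J_\ell(z)$ we can therefore replace $\{H>0\}$ by a half space whose boundary has distance $d=|H(z)|/|\nu|$ from $z$. The integral of $\mathcal K_\ell(z-\cdot)$ over this half space vanishes for $d\geq\ell$. By evenness it also vanishes for $d=0$, and so it is bounded by $C\min\{1,d/\ell\}$. The vector $\nu$ depends on $\ell$, but its bounds do not, and we obtain
\[
|J_\ell(z)|\leq C\,q\big(|H(z)|/\ell\big)+C\Lambda^N\ell^\sigma,\qquad
q(y):=\min\{1,C_1\Lambda y\}\,\mathbf 1_{\{y\leq C_1\Lambda\}} .
\]
Now $q(0)=0$ and $\int_0^\infty q(y)\,dy/y\leq C\log\Lambda$. Integrating in $\ell$ and $v$ we bound the left hand side of \eqref{claim} by $C\log\Lambda+C\Lambda^N\ell_0^\sigma$, and the claim follows.

By \eqref{repr} the scales $\ell\geq\ell_0$ also contribute at most $C\log\Lambda$. Since $\Lambda$ increases with $t$,
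\[
L(t)\leq C\log(2+L(t))+C\int_0^t(1+L(s))\,ds .
\]
We absorb the logarithm into the left hand side, and Gronwall's lemma proves the proposition.

\subsection{Existence, continuation, and the singular set}
We prove Theorem~\ref{main}. Mollifying $g_j$ and $\phi_j$, but not $h_j$, we obtain data $0\leq\fn_n\in C^1_c$ which satisfy the assumptions of Proposition~\ref{apriori} uniformly for large $n$. They converge to $\fn$ in $L^1$, because $\phi_j$ has countably many discontinuities and the level sets of $h_j$ in $\supp g_j$ are null sets. By Proposition~\ref{apriori} and Lemma~\ref{comp}, a unique strong Lagrangian solution with the asserted conservation laws exists on every compact interval on which the $P_n$ are uniformly bounded. By (F2) there is such an interval, and by (F3) any interval will do in the non-relativistic case.

In the relativistic case assume that $T<\infty$ and that the momenta of $f$ are bounded, so that $|F|\leq C_2$ on $[0,T[$. We cannot restart the solution, since $f(t)$ need not be admissible, and we continue the approximations instead. Let $P^\ast:=\sup_nP_n(0)+C_2T+1$. By (F2) there is a $\delta>0$ such that $P_n(t_0)\leq P^\ast$ implies that $f_n$ exists on $[0,t_0+\delta]$ with $P_n\leq2P^\ast$. We may assume that $T/\delta$ is not an integer. If $P_n(t_0)\leq P^\ast$ along a subsequence, then the strong Lagrangian solution exists up to time $t_0+\delta$, and along a further subsequence the fields converge uniformly. If $t_0+\delta<T$, this implies that $P_n(t_0+\delta)\leq P^\ast$ for large $n$. Starting from $t_0=0$ we pass beyond $T$ after finitely many steps, a contradiction.

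Finally, fix $t<T$, $\epsilon$, and a large $R$. For the approximations $\Lambda$ is now bounded independently of $n$. For fixed $\ell$ the centers of the balls in Lemma~\ref{flat} converge along a subsequence, so that lemma holds for the limiting flow with balls of radius $3\ell$. Suppose that $z\in B_R$ lies in $S_\ell$ for only finitely many dyadic $\ell$. By \eqref{affine} the matrices at consecutive small scales differ by $O(\ell^{\epsilon/7})$. They converge, and $\Phi$ is differentiable at $z$. The remaining points form a null set for the $d$-dimensional Hausdorff measure whenever $d>2+11\epsilon$, since $\sum_\ell\ell^{d-2-11\epsilon}<\infty$. As $\epsilon$ and $R$ were arbitrary, Theorem~\ref{main} is proven.

\subsection{Formation of corners}
To prove Theorem~\ref{corner} we send three beams across the $x_3$-axis. The edge of each beam consists of the particles which hit the axis exactly, so the density is discontinuous there for a whole interval of time.

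Let $r:=|(x_1,x_2)|$, and let $Q$ be the rotation by $2\pi/3$ about the $x_3$-axis, acting on both $x$ and $v$. Let $\mathcal X$ be the convex set of continuous fields on $[0,3]\times\R^3$ with
\[
|F|\leq\delta,\quad|F(t,x)-F(t,x')|\leq\delta|x-x'|,\quad F(t,Qx)=QF(t,x),
\]
where $\delta>0$ is a small absolute constant. We put $F=0$ for $t\notin[0,3]$. The plane $\Pi:=\{x_1=x_2=v_1=v_2=0\}$ is invariant under the flow of any $F\in\mathcal X$.

For $|v-e_1|\leq1/5$ the characteristic through $(t,x,v)$ crosses $\{x_1=0\}$ exactly once. Let $H(t,x,v)$ be its $x_2$-coordinate at that moment, and $h:=H(0,\cdot)$. Fix smooth functions $g_1,g_2\geq0$ with
\[
\supp g_1\subset\{-2<x_1<-1,\ |x_2|,|x_3|<1,\ |v-e_1|<1/10\},\quad\supp g_2\subset B_{1/2},
\]
$g_1(-\frac32e_1,e_1)>0$, and $g_2(0)>0$. For $0<a\leq1$ define
\begin{align}\label{cdata}
\fn:=a\sum_{j=0}^2\big(g_1\mathbf 1_{\{h>0\}}+g_2\mathbf 1_{\{v_2>0\}}\big)\circ Q^j .
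\end{align}
Let $\mathcal TF$ be the field of $\fn\circ Z(0,t,\cdot)$, where both $h$ and $Z$ are determined by $F$. All the densities are supported in $\{|x|<10\}$, and the constants below do not depend on $F$ or $a$.

\smallskip\noindent
{\em Step 1: The density.} Put $G_i:=g_i\circ Z(0,t,\cdot)$. The function $V_2(0,t,z)-v_2$ has Lipschitz constant $C\delta$, so the set where $V_2(0,t,\cdot)>0$ lies above a Lipschitz graph in the direction $v_2$. Hence the density of $G_2\mathbf 1_{\{V_2(0,t,\cdot)>0\}}$ is Lipschitz in $x$, uniformly in $t$.

For the beam, let $|x|\leq10$ and $|v-e_1|\leq1/5$. Let $t+\sigma$ be the time of crossing, and write $X(t+\sigma,t,x,v)=x+\sigma v+Y$. Then
\[
H=x_2-x_1\frac{v_2}{v_1}+e,\qquad e:=Y_2-\frac{v_2}{v_1}Y_1 .
\]
For fixed $\sigma$, the function $Y$ and its Lipschitz constant in $(x,v)$ are bounded by $C\delta\sigma^2$, and $|\partial_\sigma Y|\leq\delta|\sigma|$. The equation $x_1+\sigma v_1+Y_1=0$ shows that $|\sigma|\leq2|x_1|$, and that $\sigma$ has the Lipschitz constants $C$ in $x$ and $C|x_1|$ in $v$. Hence $H$ is Lipschitz in $x$, and $e$ and its Lipschitz constant in $v$ are bounded by $C\delta x_1^2\leq|x_1|/8$.

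If $|x_2|>|x_1|$, then $|H|\geq r/3$. Otherwise $H$ is monotone in $v_2$, with a slope of modulus at least $r/3$. In both cases,
\begin{align}\label{sub}
|\{v\mid|H(t,x,v)|\leq\lambda\}|\leq C\lambda/r,\quad\lambda>0,
\end{align}
and the same is true for $H-e$. Let $n(v)$ be the unit vector in the direction $(-v_2,v_1,0)$, and
\[
\rho_1:=\int G_1\mathbf 1_{\{H>0\}}\,dv,\qquad\rho_1^0:=\int G_1\mathbf 1_{\{n(v)\cdot x>0\}}\,dv .
\]
By \eqref{sub},
\begin{align}\label{rho1}
|\rho_1(t,x)-\rho_1(t,x')|\leq C|x-x'|/r,
\end{align}
the same holds for $\rho_1^0$, and $|\rho_1-\rho_1^0|\leq Cr$. Distinguishing whether $|x-x'|\leq r^2$ or not, we find that $\rho_1-\rho_1^0$ is bounded in $C^{0,1/2}$.

\smallskip\noindent
{\em Step 2: The solution.} For fixed $v$ and $d:=|n(v)\cdot x|$, the half space estimate used for \eqref{claim} gives
\[
\big|K_\ell*\big(G_1(t,\cdot,v)\mathbf 1_{\{n(v)\cdot x>0\}}\big)(x)\big|\leq C\ell+C\,\frac d\ell\,\mathbf 1_{\{d\leq\ell\}} .
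\]
By \eqref{repr} the field of $\rho_1^0$ is Lipschitz. With Step~1 it follows that $\mathcal TF$ and its Lipschitz constant are bounded by $Ca$. The symmetry is preserved, so $\mathcal T$ maps $\mathcal X$ into itself for small $a$.

We give $\mathcal X$ the topology of locally uniform convergence. The map $\mathcal T$ is continuous by (F1), because $Z$ and $h$ depend continuously on $F$ and $\{h=0\}$ is a null set by \eqref{sub}. The continuity equation bounds $\partial_t\mathcal TF$ in $L^2(\R^3)$, uniformly in $t$. Together with the Lipschitz bound this makes the image of $\mathcal T$ equicontinuous. By the Schauder-Tychonoff theorem there is a fixed point $F$. It is the field of a strong Lagrangian solution with the data \eqref{cdata}.

We check that these data are admissible. By \eqref{rho1} and the interior Schauder estimate, $F(t)$ is $C^1$ off the axis, and there
\[
|\partial_xF(t,x)-\partial_xF(t,x')|\leq C_\alpha\,|x-x'|^\alpha r^{-\alpha}
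\]
for every $\alpha<1$; for $|x-x'|\geq r/4$ this is just the Lipschitz bound. A characteristic which starts near $\supp g_1$ and crosses $\{x_1=0\}$ at time $s_0$ satisfies $r\geq|s-s_0|/2$. Hence $r^{-\alpha}$ is integrable along it, with a uniform bound. The variational equation shows that $X(s,0,z)$ is $C^{1,\alpha}$ in $(s,z)$ for such $z$. By the implicit function theorem $h$ is $C^{1,\alpha}$ near $\supp g_1$, and $\partial_{v_2}h\neq0$ by Step~1. So $\fn$ is admissible. For $t\leq1/2$ the beams are supported in $\{r\geq1/3\}$ and $\rho(t)$ is Lipschitz, which proves part~(a).

\smallskip\noindent
{\em Step 3: The corners.} Let $x_0$ lie on the axis, and put $n_j:=Q^jn(v)$. By Step~1, $\rho(t,x_0+y)$ is the sum of a constant, of
\[
a\sum_j\int G_1(t,x_0,v)\,\mathbf 1_{\{n_j\cdot y>0\}}\,dv,
\]
and of a remainder which is $O(|y|^{1/2})$. We compute the second difference
\[
\Delta(t,x_0,y):=F(t,x_0+y)+F(t,x_0-y)-2F(t,x_0)
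\]
for small $y$. Up to a function which is harmonic near $y=0$, the density $\mathbf 1_{\{n\cdot y>0\}}$ has the field $4\pi(n\cdot y)_+\,n$, and a constant has a linear field. The second difference of the kernel $x/|x|^3$ is $O(|y|^2|x|^{-4})$ for $|x|\geq2|y|$, so the remainder contributes $O(|y|^{3/2})$. Thus
\[
\Delta(t,x_0,y)=4\pi a\sum_j\int G_1(t,x_0,v)\,|n_j\cdot y|\,n_j\,dv+O(|y|^{3/2}).
\]
On the support of $G_1$ the angle $\vartheta$ between $n(v)$ and $e_2$ is less than $1/5$. There
\[
\sum_j|n_j\cdot e_2|\,(n_j\cdot e_2)=2\cos^2\vartheta-\frac32\geq\frac13 .
\]

Let $z_0\in\Pi$ and $X_0(s):=X(s,3,z_0)$, a point on the axis. As $a\to0$ and $z_0\to0$,
\[
\int_0^3\!\!\int G_1(s,X_0(s),v)\,dv\,ds\to\int_0^3\!\!\int g_1(-sv,v)\,dv\,ds>0 .
\]
We take $a$ and $|z_0|$ small. The surface $Z(3,0,\Sigma)$ is the zero set of
\[
\Theta(z):=V_2(0,3,z)=v_2+\int_0^3F_2(s,X(s,3,z))\,ds,
\]
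and $\Theta(z_0)=0$. For $z_\pm:=z_0\pm\lambda(e_2,0)$ with $\lambda>0$ we have $X(s,3,z_\pm)=X_0(s)\pm\lambda e_2+O(a\lambda)$, and therefore
\begin{align}\label{second}
\Theta(z_+)+\Theta(z_-)&=\int_0^3\Delta(s,X_0(s),\lambda e_2)\cdot e_2\,ds+O(a^2\lambda)\nonumber\\
&\geq ca\lambda-Ca^2\lambda-C\lambda^{3/2}.
\end{align}
For small, fixed $a$ this shows that $\Theta$ is not differentiable at $z_0$. Since $\Theta-v_2$ has Lipschitz constant $Ca$, the surface is a graph $v_2=\psi$ over the other five variables, and $\psi$ has Lipschitz constant $Ca$. Moreover, $\psi(z_0)=0$ and $\psi(z_\pm)=-\Theta(z_\pm)+O(a^2\lambda)$. By \eqref{second}, $\psi$ is not differentiable at $z_0$ either. This holds for all $z_0$ in a disc in $\Pi$, and Theorem~\ref{corner} is proven.

\subsection{Unbounded data}
We prove Theorem~\ref{unb}. The field will in general fail to be $C^2$ at the boundary of the spatial support, but the particles come close to this boundary only briefly. Fix exponents with
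\[
\tfrac12<\gamma<\min\{1,k+\tfrac32\},\quad0<\beta<\min\{\alpha,\gamma-\tfrac12\},\quad\mu:=1+\beta-\gamma<\tfrac12 .
\]
Let $\chi$ be smooth, with $0\leq\chi\leq1$, $\chi=0$ on $]-\infty,1]$, and $\chi=1$ on $[2,\infty[$. We approximate $\fn$ in $L^1$ by $g\,\phi(h)$, where $\phi(\lambda)=\chi(n\lambda)\lambda_+^k$. Uniformly in $n$,
\begin{align}\label{phi}
|\phi^{(j)}(\lambda)|\leq C\lambda^{k-j},\quad\lambda>0,\ j=0,1,2 .
\end{align}
By the Schauder estimates the flow of the corresponding classical solution is $C^{2,\alpha}$. Hence
\[
\Gamma(t):=\sup_{s\leq t}\|Z(s,0,\cdot)-\mathrm{id}\|_{C^{2,\beta}(D)}
\]
is continuous. We show that there are $\delta,C>0$, independent of $n$, such that for $t\leq1$,
\begin{align}\label{boot}
\Gamma(t)\leq\delta\quad\mbox{implies}\quad\Gamma(t)\leq Ct^{1-2\mu}.
\end{align}

Assume that $\Gamma(t)\leq\delta$, and let $s\leq t$. Since $\partial D$ is $C^{2,\alpha}$, we can extend $Z(s,0,\cdot)$ from $D$ to a diffeomorphism $\tilde Z$ of $\R^6$ with $\|\tilde Z-\mathrm{id}\|_{C^{2,\beta}}\leq C\delta$. Then $f(s)=\tilde g\,\phi(\tilde h)$, where $\tilde g:=g\circ\tilde Z^{-1}$ and $\tilde h:=h\circ\tilde Z^{-1}$ are locally bounded in $C^{1,\beta}$ and $C^{2,\beta}$. If $\delta$ is small, $\{\tilde h\geq0\}$ lies in the ball from the theorem, and $\tilde h$ is uniformly concave in $v$ on that ball. Put
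\[
m(s,x):=\max_v\tilde h_+(x,v).
\]

\noindent
{\em Step 1: The density.} Let $m=m(s,x_0)>0$ be attained at $v_0$. For $|y|\leq1$ define
\[
H(y,w):=m^{-1}\tilde h(x_0+cmy,v_0+\sqrt m\,w),
\]
where the constant $c$ is so small that $|H(y,0)-1|\leq1/4$. We have $\partial_wH(0,0)=0$. Uniform concavity shows that $|w|\leq C$ where $H\geq0$, and on this range $H$ is bounded in $C^{2,\beta}$. Where $0\leq H\leq1/2$, concavity also gives
\[
w\cdot\partial_wH(y,w)\leq H(y,w)-H(y,0)\leq-1/4 .
\]
With $G$ the rescaled function $\tilde g$ and $\tilde\phi(\lambda):=m^{-k}\phi(m\lambda)$, which again satisfies \eqref{phi},
\[
\rho(s,x_0+cmy)=m^{k+3/2}\int G(y,w)\,\tilde\phi(H(y,w))\,dw .
\]
We split $\tilde\phi$ smoothly into parts supported in $[1/4,\infty[$ and in $[0,1/2]$. The integral of the first part is clearly bounded in $C^{1,\beta}$ as a function of $y$. In the second we use polar coordinates for $w$ and replace $|w|$ by the variable $\lambda=H$. Then $|w|$ is a $C^{2,\beta}$ function of $(y,\lambda)$, and the Jacobian is $C^{1,\beta}$. Since $\lambda^k$ is integrable at $0$, this part is bounded in $C^{1,\beta}$ as well. As $m\leq C$, it follows that on the ball of radius $cm$ about $x_0$,
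\begin{align}\label{rhow}
\rho\leq Cm^\gamma,\quad|\partial_x\rho|\leq Cm^{\gamma-1},\quad[\partial_x\rho]_\beta\leq Cm^{-\mu},
\end{align}
where $[\,\cdot\,]_\beta$ is the H\"older seminorm.

\smallskip\noindent
{\em Step 2: The field.} Since $\rho=0$ where $m=0$, \eqref{rhow} bounds $\rho(s)$ in $C^{0,\gamma}(\R^3)$, and hence $F(s)$ in $C^{1,\gamma}(\R^3)$. On the ball above, the difference between $U$ and its second order Taylor polynomial at $x_0$ is therefore $O(m^{2+\gamma})$. We apply the interior Schauder estimate to this difference. On the ball of half the radius it gives $|\partial_x^2F|\leq Cm^{\gamma-1}$ and $[\partial_x^2F]_\beta\leq Cm^{-\mu}$. Consequently, for all points with $m=m(s,x)>0$ and $m'=m(s,x')>0$,
\begin{align}\label{Fw}
|\partial_x^2F(s,x)|\leq Cm^{-\mu},\quad
\frac{|\partial_x^2F(s,x)-\partial_x^2F(s,x')|}{|x-x'|^\beta}\leq C\big(m^{-\mu}+m'^{-\mu}\big).
\end{align}

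\noindent
{\em Step 3: The characteristics.} Let $h(z)>0$, write $(X,V)(s)=Z(s,0,z)$, and put $p(s):=\partial_v\tilde h(X(s),V(s))$. Moving $V(s)$ by a small, fixed multiple of $p(s)$ we see that
\[
m(s,X(s))\geq h(z)+c|p(s)|^2 .
\]
Near this characteristic $\tilde h$ solves the Vlasov equation, so that
\[
\dot p(s)=-(\partial_v\hat v)(V(s))\,\partial_x\tilde h(X(s),V(s))=-(\partial_v\hat v)(v)\,\partial_xh(z)+O(\delta).
\]
Also $p(s)=\partial_vh(z)+O(\delta)$. On $D$ the sum $h+|\partial_vh|+|\partial_xh|$ has a positive lower bound. For small $\delta$ it follows that either $m(s,X(s))\geq c$ on $[0,t]$, or the component of $p$ in some fixed direction has derivative at least $c$. In both cases $m(s,X(s))\geq c|s-s_0|^2$ for some $s_0\in[0,t]$. Because $\mu<1/2$,
\begin{align}\label{mint}
\int_0^tm(s,X(s))^{-\mu}ds\leq Ct^{1-2\mu}.
\end{align}

Let $b:=(\hat v,-F)$. The $C^{1,\gamma}$ bound on $F$ shows that $Z(s,0,\cdot)-\mathrm{id}$ is $O(t)$ in $C^{1,\gamma}(D)$. The second derivatives vanish at $s=0$ and satisfy
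\[
\frac d{ds}\partial_z^2Z=Db(s,Z)\,\partial_z^2Z+D^2b(s,Z)[\partial_zZ,\partial_zZ].
\]
We apply Gronwall's lemma to this equation, and to its difference for two interior points of $D$. With \eqref{Fw} and \eqref{mint} we obtain \eqref{boot}.

By continuity, \eqref{boot}, and (F2), the approximations exist on a common interval $[0,T]$. There $\Gamma\leq\delta$, and the fields are bounded in $C^{1,\gamma}$. So Lemma~\ref{comp} applies. The limiting flow again satisfies $\Gamma\leq\delta$, and Step~1 with $\phi(\lambda)=\lambda_+^k$ shows that the limiting density is finite everywhere. This proves Theorem~\ref{unb}.

\subsection{Further remarks}
\begin{itemize}
\item[(a)] In Theorem~\ref{main} the jump surfaces cannot be merely Lipschitz. For $\fn=\mathbf 1_{[0,1]^6}$ the matrix $\partial_xF(0)$ diverges logarithmically along the edges of the unit cube.
\item[(b)] In Theorem~\ref{unb} the concavity cannot simply be omitted. If $h=x_1v_2-x_2v_1$ and $g$ is a bump function at $(0,e_1)$, the density of $g\,h_+^k$ is unbounded near the origin for every $k<0$. We do not know whether the solutions of Theorem~\ref{unb} remain strong Lagrangian solutions after the concavity is lost.
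\item[(c)] The data in Theorem~\ref{corner} have several jump surfaces, some of which intersect, and we have only shown the edges of the beams to be $C^{1,\alpha}$. We have not decided whether corners can also form from the indicator function of a single $C^\infty$ domain.
\item[(d)] The sign of the interaction plays no role, apart from reversing the inequality in \eqref{second}. All three theorems therefore hold for a repulsive force too.
\end{itemize}

\end{document}
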